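\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newenvironment{altproof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Guided TM modes of prescribed index]{Guided TM modes of prescribed index for Maxwell's equations in nonlinear and symmetric media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exponentially localized solutions
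$$E=U(x)\cos(kx_3+\omega t)+\wt U(x)\sin(kx_3+\omega t),\quad x\in\R^2,$$
of Maxwell's equations in a cylindrically symmetric self-focusing medium, with a transverse magnetic field and a prescribed oscillation index. The linear problem may be taken in any spectral gap. The nonlinearity may saturate or grow exponentially, and no Ambrosetti--Rabinowitz condition is needed. For superquadratic nonlinearities, and for monotone saturable ones, we find exactly which indices occur. We also show that our growth condition, subcriticality in the sense of Trudinger--Moser, cannot be relaxed to critical growth.
\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

A beam of light can be confined by the nonlinear response of the dielectric in which it travels. We study this effect for exact solutions of Maxwell's equations whose electric field is
\begin{equation}\label{eq:wave}
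E(x,x_3,t)=U(x)\cos(kx_3+\omega t)+\wt U(x)\sin(kx_3+\omega t),\quad x\in\R^2,
\end{equation}
with $k\ne0$ and $\omega>0$. Suppose that the magnetic permeability is $1$ and that the permittivity is the sum of a function of $r=|x|$ and a function of the time-averaged intensity. Then the profile $u=(U,\wt U)\colon\R^2\to\R^6$ has to solve
\begin{equation}\label{eq}
Lu-V(|x|)u=\chi(|u|)u\quad\text{in }\R^2,
\end{equation}
where $Lu$ denotes the profile of $\nabla\times\nabla\times E$. The operator $L$ is self-adjoint in $L^2(\R^2)^6$ and its spectrum is $\{0\}\cup[k^2,\infty)$, see \cite[Theorem 2.3]{MR}. We write $f(s)=s\chi(s)=F'(s)$, and we call
$$J(u):=\int_{\R^2}\frac12\langle Lu-Vu,u\rangle-F(|u|)\,dx$$
the \emph{action} of $u$.

For the Kerr law $\chi(s)=s^2$ in a homogeneous medium, McLeod, Stuart and Troy \cite{MST} found transverse electric modes with prescribed numbers of nodes. Transverse magnetic (TM) modes are harder, because the electric field has two components, coupled through the constitutive law. Stuart and Zhou \cite{SZ01,SZ03,SZ10} inverted this law, obtained a quasilinear equation for the magnetic field, and proved existence in saturable media. Their papers include anisotropic and inhomogeneous laws which we do not treat. For media without cylindrical symmetry, for dual methods and for polychromatic waves see \cite{MR}, \cite{Mandel} and \cite{OR}, respectively.

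The closest result is due to Mederski and Schino \cite[Theorem 1.1]{MS}, who found a sequence of TM modes with $J(u_n)\to\infty$ by the fountain theorem. They assume that $V$ is bounded away from $0$, that $\esssup V<k^2$, that $F$ is convex and satisfies the Ambrosetti--Rabinowitz condition, and that $F$ is controlled by an $N$-function with the $\Delta_2$ and $\nabla_2$ properties. In particular, $F$ grows at most like a power. The bound on $V$ excludes every wave number for which the linear medium guides light. Their method does not describe the shape of the solutions or the growth of $J(u_n)$.

Our aim is to remove these restrictions on $\esssup V$ and on $F$, apart from convexity and a weak sign condition, and to decide which TM modes exist. Let $e_r,e_\varphi,e_3$ be the cylindrical frame. By a \emph{guided TM mode} we mean a nonzero distributional solution $u\in L^2\cap L^\infty$ of \eqref{eq} whose profiles $U,\wt U$ are combinations of $e_r$ and $e_3$ with radial coefficients, as in \cite{MS}. After a translation in $x_3$, every such mode has the form
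\begin{equation}\label{eq:form}
U=\alpha(r)e_r,\qquad\wt U=\gamma(r)e_3,
\end{equation}
see Lemma \ref{lem:red}. Its magnetic field is $\omega^{-1}h(r)\cos(kx_3+\omega t)e_\varphi$ with $h=-k\alpha-\gamma'$, and $z=(\gamma,h)$ solves
\begin{equation}\label{eq:sys}
\gamma'=\Big(\frac{k^2}{q}-1\Big)h,\qquad(rh)'=rq\gamma
\end{equation}
with $q=V+\chi(|u|)$. The zeros of $h$ in $(0,\infty)$ are called \emph{nodes}.

Our assumptions are the following.
\begin{itemize}
\item[(V1)] $V$ is measurable and $0<V_-\le V\le V_+<\infty$.
\item[(V2)] There are $R_0\ge1$ and $C>0$ such that $|u|_2\le C|Lu-Vu|_2$ for every $u$ in the domain of $L$ which has the form \eqref{eq:form} and vanishes for $r<R_0$.
\item[(F0)] $F\colon[0,\infty)\to[0,\infty)$ is convex and of class $C^1$, and $F(0)=0$.
\item[(F1)] $\chi(s)\to0=:\chi(0)$ as $s\to0$.
\item[(F2)] $\ln(1+f(s))=o(s^2)$ as $s\to\infty$.
\item[(F3)] $W(s):=\frac12sf(s)-F(s)$ is nonnegative, and it is positive for small $s>0$.
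\end{itemize}
By Weyl's criterion, (V2) holds whenever $0$ is not in the essential spectrum of $L-V$ on the fields \eqref{eq:form}. So any spectral gap is allowed, and $0$ may be an eigenvalue. Condition (V2) holds, whatever the size of $V$ in the core, if
\begin{equation}\label{eq:clad}
V\le k^2-\eta\quad\text{for some }\eta>0\text{ and all large }r.
\end{equation}
To see this, replace $V$ by $\min\{V,k^2-\eta\}$, write $u=v+w$ with $w\in\ker L$ and $v\perp\ker L$, and multiply $Lu-Vu$ by $v-w$.

By (F3), the quotient $F(s)/s^2$ is nondecreasing and $\chi(s)\ge2F(s)/s^2>0$ for $s>0$. Put
$$\ell:=\lim_{s\to\infty}\frac{2F(s)}{s^2}\ \le\ \bar\ell:=\sup\chi\ \le\ \infty.$$
We have $\ell=\bar\ell$ if $F$ is superquadratic or $\chi$ is nondecreasing. Besides the Kerr law, the assumptions admit $F(s)=s^2\ln(1+s^2)$, $F(s)=s^2(e^s-1)$ and the saturable law $\chi(s)=s^2/(1+s^2)$. None of these three is covered by \cite{MS}.

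In a spectral gap a mode may have infinitely many nodes, so we count its oscillations relative to the linear problem, following an idea of Gesztesy, Simon and Teschl \cite{GST}. For $q=V$, system \eqref{eq:sys} has a solution $z_+=(\gamma_+,h_+)\ne0$ which decays at infinity, and it is unique up to a factor (Lemma \ref{lem:lin}). The \emph{index} of a solution $z=(\gamma,h)$ is the number of zeros of $\gamma_+h-h_+\gamma$ in $(0,\infty)$. For $0<\mu<\infty$, let $N(\mu)$ be the index of a nontrivial solution of the linear system with $q=V+\mu$ which is bounded near $r=0$. We set $N(\infty):=\infty$.

\begin{Th}\label{th:main}
Suppose that (V1), (V2), (F0)--(F3) hold, and let $n\ge0$ be an integer.
\begin{itemize}
\item[(a)] If $n<N(\ell)$, then there is a guided TM mode $u_n$ of index $n$. It decays exponentially and $J(u_n)>0$.
\item[(b)] If there is a guided TM mode of index $n$, then $n<N(\bar\ell)$.
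\item[(c)] If $N(\ell)=\infty$, then $J(u_n)\to\infty$. If $\ell=\infty$, then the modes $u_n$ can be chosen so that $J(u_n)\le C(n+1)^2$.
\end{itemize}
\end{Th}

When $\ell=\bar\ell$, the condition $n<N(\ell)$ is therefore necessary and sufficient. Under \eqref{eq:clad} the index counts nodes.

\begin{Th}\label{th:nodes}
Suppose that (V1), \eqref{eq:clad}, (F0)--(F3) hold. There is an integer $n_0\ge0$, depending only on $V$ and $k$, such that a guided TM mode of index $n$ has exactly $n_0+n$ nodes. If $\esssup V<k^2$, then $n_0=0$. If, in addition to (F0)--(F3),
\begin{equation}\label{eq:AR}
sf(s)\ge\sigma F(s)\text{ for }s\ge0\quad\text{and}\quad f(s)\le Cs^{p-1}\text{ for }s\ge1
\end{equation}
with some $\sigma,p>2$, then the modes in Theorem \ref{th:main}(c) satisfy
$$c(n+1)^2\le J(u_n)\le C(n+1)^2.$$
\end{Th}

The hypotheses of \cite[Theorem 1.1]{MS} imply all the hypotheses above, with $\ell=\infty$ and $n_0=0$. In that setting we thus obtain a TM mode with exactly $n$ nodes for every $n\ge0$, and its action is of order $(n+1)^2$. The next result shows that (V2) cannot be omitted and that $o(s^2)$ cannot be replaced by $O(s^2)$ in (F2).

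\begin{Th}\label{th:sharp}
Let $V>0$ be constant.
\begin{itemize}
\item[(a)] If $V\ge k^2$, (F0), (F1), (F3) hold, and $sf(s)=O(F(s))$ as $s\to0$, then there is no guided TM mode.
\item[(b)] If $V<k^2$ and $F(s)=\sum_{i\ge2}s^{2i}/(i+3)!$, then the guided TM modes have a uniformly bounded number of nodes.
\end{itemize}
\end{Th}

The function in (b) satisfies (F0), (F1), (F3) and $\ell=\infty$, and $F(s)\sim s^{-6}e^{s^2}$. For scalar equations on discs, an obstruction to nodal solutions at critical growth was found by Adimurthi and Yadava \cite{AY}.

Our proof is by shooting. Rotation arguments of this kind are classical for radial solutions of autonomous equations, see e.g.\ \cite{JK,BDO}, where a decreasing energy forces the limiting trajectory to decay. No such energy is at hand here, since $V$ is merely measurable. Instead, we select a trajectory of bounded action by applying Green's formula to a Jordan curve. This is an elementary substitute for the graph selectors of symplectic geometry \cite{Chaperon}.

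In Section \ref{sec:setting} we write the problem as a planar Hamiltonian system and study the index. Section \ref{sec:action} contains the a priori estimates and the selection argument. The theorems are proved in Section \ref{sec:modes}.

\section{Hamiltonian setting}\label{sec:setting}

From now on we assume (V1), (F0), (F1) and (F3). The letters $c,C$ denote positive constants that may change from line to line. Solutions of \eqref{eq:sys} are locally absolutely continuous.

We begin with the linear system \eqref{eq:sys}, where $q\ge V_-$ is a given bounded measurable function. We say that $z$ \emph{starts at} $r_0\ge0$ if, for some $a\in\R$,
\begin{equation}\label{eq:volt}
\gamma(r)=a+\int_{r_0}^r\Big(\frac{k^2}q-1\Big)h\,dt,\qquad h(r)=\frac1r\int_{r_0}^rq\gamma\,t\,dt.
\end{equation}
If $r_0=0$, we call $z$ \emph{regular}. This is the case exactly when $z$ is bounded near $0$. The Volterra system \eqref{eq:volt} has a bounded kernel. Hence its solution is unique, it depends continuously on $r_0\ge0$ and on $q$ under bounded a.e.\ convergence, and
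\begin{equation}\label{eq:origin}
|z(r)-(a,0)|\le C|a|r\quad\text{for }r_0\le r\le1.
\end{equation}

For a nontrivial solution write $z=|z|(\cos\theta,\sin\theta)$. If $z$ starts at $r_0$, we take $a>0$ and $\theta(r_0)=0$. Then
\begin{equation}\label{eq:angle}
\theta'=\Theta(r,\theta,q):=q\cos^2\theta+\Big(1-\frac{k^2}q\Big)\sin^2\theta-\frac{\sin\theta\cos\theta}r.
\end{equation}
The angle crosses multiples of $\pi$ only upwards, and
\begin{equation}\label{eq:twist}
\min\{1,k^2/q^2\}\le\partial_q\Theta\le K:=1+k^2/V_-^2.
\end{equation}
This gives the usual \emph{comparison principle}: if $q\ge\wt q$ and $\theta\ge\wt\theta+j\pi$ at some point, then the inequality persists to the right. It becomes strict once $q>\wt q$ on a set of positive measure. With $j=0$ the principle also applies to two regular solutions from $r=0$ on, because $\partial_\theta\Theta$ is bounded above for small $\theta$. We shall also use the identity
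\begin{equation}\label{eq:nehari}
(rh\gamma)'=r\big(q\gamma^2+(k^2/q-1)h^2\big).
\end{equation}

Now we turn to the nonlinear problem. For a number $V>0$ and $z=(\gamma,h)\in\R^2$ let
$$H(V,z):=\min_{\alpha\in\R}\Big\{\frac12h^2+kh\alpha+\frac V2(\alpha^2+\gamma^2)+F\big(\sqrt{\alpha^2+\gamma^2}\big)\Big\}.$$
The expression in braces is strongly convex in $\alpha$. So the minimizer is unique and depends continuously on $(V,z)$, and on $F$ under locally uniform convergence. It is characterized by
\begin{equation}\label{eq:law}
q\alpha=-kh,\quad\text{where }s:=\sqrt{\alpha^2+\gamma^2}\text{ and }q:=V+\chi(s).
\end{equation}
It follows that $H$ is of class $C^1$ in $z$, with $H_\gamma=q\gamma$ and $H_h=(1-k^2/q)h$. For $V\in[V_-,V_+]$,
\begin{equation}\label{eq:sz}
s\le C|z|,\qquad|z|\le s+\big(V_+s+f(s)\big)/|k|.
\end{equation}
By the \emph{nonlinear system} we mean \eqref{eq:sys} with $q$ given by \eqref{eq:law} and $V=V(r)$.

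\begin{Lem}\label{lem:red}
Up to a translation in $x_3$, the guided TM modes are the fields \eqref{eq:form} given by \eqref{eq:law} and by the nontrivial regular solutions $z\in L^\infty\cap L^2(r\,dr)$ of the nonlinear system. They satisfy $\sqrt r\,z(r)\to0$ as $r\to\infty$, and
$$J(u)=2\pi\int_0^\infty W(s)\,r\,dr>0.$$
\end{Lem}

\begin{proof}
For a field \eqref{eq:form} and $h=-k\alpha-\gamma'$ we have $\nabla\times E=h\sin(kx_3+\omega t)e_\varphi$ and
\begin{equation}\label{eq:L}
Lu=\big(-kh\,e_r,\ r^{-1}(rh)'e_3\big).
\end{equation}
So, away from the origin, $Lu=qu$ is equivalent to \eqref{eq:sys} and $q\alpha=-kh$. For a regular solution, $\gamma$ and $he_\varphi$ are Lipschitz near the origin and $\alpha e_r$ is the gradient of a Lipschitz function. Hence the equation holds across the origin too.

Now consider a guided TM mode with $U=\alpha e_r+\wt\gamma e_3$ and $\wt U=\wt\alpha e_r+\gamma e_3$. The pairs $(\alpha,\gamma)$ and $(\wt\alpha,-\wt\gamma)$ give regular solutions of the same linear system, with $q=V+\chi(|u|)$. They are therefore linearly dependent. A translation in $x_3$ rotates one pair into the other, so it can make the second pair vanish.

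Finally, $z\in L^2(r\,dr)$ and $|z'|\le C|z|$ for $r\ge1$ imply $\sqrt r\,z\to0$. The formula for $J$ follows from \eqref{eq}. It is positive because $s$ is positive and tends to $0$.
\end{proof}

The next estimate needs no regularity of $V$ and no growth condition on $F$. Put $V_*:=V_++2k^2$ and $H_*(z):=H(V_*,z)$, and let $s_*,q_*$ be the corresponding quantities in \eqref{eq:law}. Clearly $H(V,z)\le H_*(z)$ and
\begin{equation}\label{eq:Hstar}
\tfrac14h^2+\tfrac12V_*\gamma^2\le H_*(z)\le\tfrac12h^2+\tfrac12V_*\gamma^2+F(|\gamma|).
\end{equation}

\begin{Lem}\label{lem:elastic}
Every solution of the nonlinear system satisfies
\begin{equation}\label{eq:elastic}
\Big|\frac d{dr}H_*(z)+\Big(1-\frac{k^2}{q_*}\Big)\frac{h^2}r\Big|\le C_0|z|^2,
\end{equation}
where $C_0$ depends only on $k$ and $V_\pm$. Consequently, $H_*(z(r))\le CH_*(z(r'))$ for $r,r'\in[r_1,r_2]\subset(0,\infty)$, where $C$ depends only on $k,V_\pm$ and on upper bounds for $1/r_1$ and $r_2-r_1$. The proof uses only (V1), (F0) and (F1).
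\end{Lem}

\begin{proof}
The expression inside the absolute value equals
$$\gamma h\,(q_*-q)\Big(\frac{k^2}q+\frac{k^2}{q_*}-1\Big),$$
so it suffices to prove $|\gamma||q_*-q|\le C|z|$ for $z\ne0$. By \eqref{eq:law},
$$s^2=\gamma^2+k^2h^2/q^2,\qquad(qs)^2=q^2\gamma^2+k^2h^2,$$
and the same holds for $s_*,q_*$. If $q_*<q$, then $s_*\ge s$ and $q_*s_*\le qs$. This is impossible, since $f$ is nondecreasing and so $q_*s_*=V_*s_*+f(s_*)>Vs+f(s)=qs$. Hence $q_*\ge q$ and $s_*\le s$, and
$$q|\gamma|\le q_*|\gamma|\le q_*s_*\le V_*s+qs\le V_*s+q|\gamma|+|kh|.$$
This proves \eqref{eq:elastic}. The second claim follows from \eqref{eq:Hstar} and Gronwall's inequality.
\end{proof}

In the rest of this section and in Section \ref{sec:action} we also assume (V2).

\begin{Lem}\label{lem:lin}
For $q=V$, system \eqref{eq:sys} has a nontrivial solution $z_+$ which is bounded on $[1,\infty)$, and it is unique up to a factor. Let $\theta_+$ be its angle. There are $\delta_0,\kappa,C>0$ with the following property. If $R\ge R_0$, $\delta\le\delta_0$, $V\le q\le V+\delta$ on $[R,\infty)$, and $z\ne0$ is a bounded solution on $[R,\infty)$, then for $R\le r\le t$
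\begin{gather}
\sqrt t\,|z(t)|\le Ce^{-\kappa(t-r)}\sqrt r\,|z(r)|,\label{eq:decay}\\
|\sin(\theta(r)-\theta_+(r))|\le C\delta\le\tfrac12.\label{eq:cone}
\end{gather}
\end{Lem}

\begin{proof}
For a Lipschitz pair $y=(\gamma,h)$ with compact support in $[R_0,\infty)$ put
$$\cD y:=\big(\gamma'-(k^2/V-1)h,\ r^{-1}(rh)'-V\gamma\big)$$
and $\alpha:=-(h+\gamma')/k$. Then $-kh-V\alpha=(V/k)(\cD y)_1$. So \eqref{eq:L} and (V2) give $\|y\|\le C\|\cD y\|$ in $L^2(r\,dr)$.

Let $z$ be any solution with $V\le q\le V+\delta_0$ on $[R,\infty)$, and let $\phi$ be a cut-off function supported there. Then $|\cD(\phi z)|\le|\phi'||z|+C\delta_0|\phi z|$. For small $\delta_0$ we infer $\|\phi z\|\le C\|\phi'z\|$. Therefore, for a fixed large $d$, the numbers $b_i:=\int_{r+id}^{r+(i+1)d}|z|^2t\,dt$ satisfy $b_i\le\frac25(b_{i-1}+b_{i+1})$ for $i\ge1$. The sequences $2^{\pm i}$ satisfy this with equality, so the discrete maximum principle gives
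\begin{equation}\label{eq:three}
b_i\le2^{-i}b_0+2^{i-j}b_j\quad\text{for }0\le i\le j.
\end{equation}
The function $Y=\sqrt r\,z$ solves a linear system with bounded coefficients and zero trace on $[R,\infty)$. In particular, $b_i$ is comparable with $|Y(r+id)|^2$. If $z$ is bounded, we let $j\to\infty$ in \eqref{eq:three} and obtain \eqref{eq:decay}.

Take $q=V$ and $r=R_0$. The flow of $Y$ preserves area, so for every $j$ there is a solution with $|Y(R_0)|=1$ and $|Y(R_0+jd)|\le1$. By \eqref{eq:three}, a subsequence of these solutions converges to a nontrivial decaying solution $z_+$.

Finally, the Wronskian $w:=r(\gamma_+h-h_+\gamma)=r|z||z_+|\sin(\theta-\theta_+)$ satisfies
\begin{equation}\label{eq:wronski}
w'=r(q-V)\Big(\gamma\gamma_++\frac{k^2}{qV}hh_+\Big).
\end{equation}
We integrate over $(r,\infty)$ and apply \eqref{eq:decay} to $z$ and $z_+$. This gives \eqref{eq:cone} after decreasing $\delta_0$. The case $\delta=0$ gives the uniqueness of $z_+$.
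\end{proof}

Let $z_\mu$ be the regular solution for $q=V+\mu$, $\mu\ge0$, and let $\theta_\mu$ be its angle. We fix the sign of $z_+$ and the branch of $\theta_+$ so that
\begin{equation}\label{eq:norm}
0<\theta_0<\theta_+\le\theta_0+\pi\quad\text{on }(0,\infty).
\end{equation}

\begin{Lem}\label{lem:index}
For $0<\mu<\infty$ and $n\ge0$, we have $n<N(\mu)$ if and only if $\theta_\mu(T)>\theta_+(T)+n\pi$ for some $T>0$. Every guided TM mode decays exponentially and has a finite index $n$, and $\theta-\theta_+\to n\pi$ as $r\to\infty$.
\end{Lem}

\begin{proof}
We first note that $\liminf_{r\to0}\theta_+>0$. This is clear if $\theta_+=\theta_0+\pi$. Otherwise $r|z_0||z_+|\sin(\theta_+-\theta_0)$ is a positive constant. Moreover, $r|z_+|$ is bounded near $0$, because $(r^2|z_+|^2)'\ge-Cr^2|z_+|^2$. So $\sin(\theta_+-\theta_0)\ge c$ near $0$.

Let $z$ be a nontrivial regular solution with $q>V$. Then $\theta-\theta_+$ is negative near $0$. By comparison, it is greater than $-\pi$, and it meets each level $j\pi$ at most once, crossing it upwards. Thus the index of $z$ is the number of integers $j\ge0$ such that $\theta-\theta_+>j\pi$ somewhere. This proves the first claim.

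For a guided mode we have $q>V$ and $q-V\to0$. Lemma \ref{lem:lin} gives exponential decay and $\theta-\theta_+\to n\pi$ for some integer $n$. By \eqref{eq:wronski}, $(-1)^nw'>0$ for large $r$. Since $w\to0$, we get $(-1)^nw<0$, that is, $\theta<\theta_++n\pi$, for large $r$. By comparison this holds for all $r$. Hence $n\ge0$, and $n$ is the index.
\end{proof}

\section{Analysis of solutions with bounded action}\label{sec:action}

We first show that a bound on the action prevents both escape to infinity and concentration on the axis. This is the only place where (F2) is used.

\begin{Lem}\label{lem:bound}
Assume (F2). There is $\delta_1>0$ such that for every $P>0$ there are $R\ge R_0$ and $C>0$ with the following property. Let $z$ be a solution of the nonlinear system on $[r_0,t]$ which starts at $r_0\in[0,1)$. If
$$t\ge R,\qquad|z(t)|\le\delta_1,\qquad\int_{r_0}^tW(s)\,r\,dr\le P,$$
then $|z|\le C$ on $[r_0,t]$ and $q\le V+\delta_0$ on $[R,t]$.
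\end{Lem}

\begin{proof}
By \eqref{eq:sz}, (F1) and (F3), we can fix $\delta_1$ so that $\chi(s)\le\delta_0$ for $|z|\le2\delta_1$ and $W(s)\ge c$ for $\delta_1\le|z|\le2\delta_1$. In this annulus $|z'|\le C$ for $r\ge1$. So a passage from $|z|=2\delta_1$ to $|z|=\delta_1$ inside $[R,t]$ contributes at least $cR$ to $\int W(s)r\,dr$. For large $R$ it follows that $|z|\le2\delta_1$ on $[R,t]$. By Lemma \ref{lem:elastic}, $|z|\le C$ on $[1,t]$, and $|z|\le C_\eps$ on $[\max\{r_0,\eps\},1]$ for each $\eps>0$.

If $\ell<\infty$, then $\chi(s)\le F(2s)/s^2\le2\ell$. So $q$ is uniformly bounded, and \eqref{eq:origin} completes the proof.

Let $\ell=\infty$, and put
$$X:=\int_{r_0}^1h^2r\,dr,\qquad Z:=\int_{r_0}^1\big(Vs^2+2F(s)\big)r\,dr.$$
The right-hand side of \eqref{eq:nehari} equals $r(qs^2-h^2)$, and $qs^2=Vs^2+2F(s)+2W(s)$. Hence $X\le Z+C$. On the other hand, \eqref{eq:elastic} and $H_*\ge H$ give
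$$(r^2H_*)'\ge r\big(2H-h^2-C_0r|z|^2\big)=r\big(Vs^2+2F(s)-2|kh\alpha|-C_0r|z|^2\big).$$
Since $\chi(s)\to\infty$ as $s\to\infty$, \eqref{eq:law} implies $|kh\alpha|\le\eps h^2+C_\eps$. By the first paragraph, $r|z|^2\le\eps|z|^2+C_\eps$ on $[r_0,1]$. Integrating and using $H_*\ge0$, we get $Z\le C\eps(X+Z)+C_\eps$. For small $\eps$ this yields $X\le C$.

As $|\gamma'|\le C|h|$, the Cauchy--Schwarz inequality gives $|\gamma(r)|\le C+C\sqrt{\ln(1/r)}$. If $|\gamma|\le|\alpha|$, then $q|\gamma|\le|kh|$. Otherwise $s\le2|\gamma|$. In both cases, by (F2),
$$q|\gamma|\le|kh|+2V_+|\gamma|+f(2|\gamma|)\le|kh|+C/r.$$
Now \eqref{eq:volt} gives $r|h(r)|\le Cr\sqrt X+Cr$. So $h$ is uniformly bounded, and then so is $\gamma$.
\end{proof}

The next proposition is the main step. Its bound on the action does not depend on the length of the interval.

\begin{Prop}\label{prop:select}
For every $\mu\in(0,\ell)$ there is $C_\mu>0$ with the following property. Let $n\ge0$ and $T_0>0$ satisfy $\theta_\mu(T_0)>\theta_+(T_0)+n\pi$, and let $\delta>0$. Then for all small $r_0>0$ and all large $\rho$ there are $t\in[\rho,2\rho]$ and a nontrivial solution of the nonlinear system on $[r_0,t]$ which starts at $r_0$ and satisfies
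$$\theta(t)=\theta_+(t)+n\pi,\qquad|z(t)|\le\delta,\qquad\int_{r_0}^tW(s)\,r\,dr\le P:=C_\mu T_0^2.$$
\end{Prop}

\begin{proof}
Since $\liminf_{s\to\infty}\chi(s)\ge\ell>\mu$, there is $s_1>1$ such that $f(s-1)-1\ge\mu s$ for $s\ge s_1$. Put
$$M:=s_1+\big(V_+s_1+f(s_1)\big)/|k|,\qquad C_\mu:=K\mu M^2/4.$$
For small $r_0$, the angle of the solution with $q=V+\mu$ which starts at $r_0$ exceeds $\theta_++n\pi$ at $T_0$. It is smaller than $\theta_+$ at $r_0$. Hence it equals $\theta_++n\pi$ at some $T\in(r_0,T_0)$. Let $\vt$ solve
$$\vt'=\Theta\big(r,\vt,V+\mu\mathbf 1_{(r_0,T)}\big),\qquad\vt(r_0)=0.$$
Then $\vt=\theta_++n\pi$ on $[T,\infty)$. Fix $\rho>T_0$.

\emph{Step 1: regularization.}
For $0<\eps<1$ choose smooth functions $V_\eps$ and $\mu_\eps\not\equiv0$ on $[r_0,2\rho]$ such that $V_-\le V_\eps\le V_+$, $0\le\mu_\eps\le\mu$, $\mu_\eps=0$ on $[T,2\rho]$, and $V_\eps\to V$, $\mu_\eps\to\mu\mathbf 1_{(r_0,T)}$ a.e. Extend $f$ by $0$ to negative arguments, and let $f_\eps$ be the convolution of $(f-\eps)_+$ with a mollifier supported in $[0,\eps]$. Then $f_\eps$ is smooth and nondecreasing, it vanishes near $0$, and
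$$f(s-\eps)-\eps\le f_\eps(s)\le f(s).$$
Let $F_\eps,\chi_\eps,W_\eps$ be the associated functions. In Steps 1--3, the symbols $H,s,q$ refer to $V_\eps$ and $F_\eps$. By the implicit function theorem $H$ is smooth, and by \eqref{eq:sz}
\begin{equation}\label{eq:large}
q\ge V_\eps+\mu\quad\text{whenever }|z|\ge M.
\end{equation}

Let $z(r,a)$ be the solution of the regularized system with $z(r_0,a)=(a,0)$, $a\ge0$. By Lemma \ref{lem:elastic} and \eqref{eq:Hstar}, it exists on $[r_0,2\rho]$, and there is $a_*$ independent of $\eps$ such that $|z(\cdot,a_*)|\ge M$. Moreover, $z$ is bounded on the rectangle $\mathcal R:=[r_0,2\rho]\times[0,a_*]$ uniformly in $\eps$. The system is linear near $z=0$, so the angle $\theta(r,a)$ extends smoothly to $a=0$.

Put $I:=\frac12r|z|^2$ and
$$\cH(r,\theta,I):=rH(V_\eps(r),z)-\tfrac12\gamma h,\quad\text{where }z=\sqrt{2I/r}\,(\cos\theta,\sin\theta).$$
A direct computation with \eqref{eq:law} gives
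$$\theta_r=\cH_I=\Theta(r,\theta,q),\qquad I_r=-\cH_\theta,\qquad I\cH_I-\cH=rW_\eps(s).$$
Define $S(r,a):=\int_{r_0}^rW_\eps(s(t,a))\,t\,dt$. Then $S_r=I\theta_r-\cH$, so $S_{ra}=I\theta_{ra}+I_r\theta_a=(I\theta_a)_r$. As $\theta_a=0$ at $r_0$, we obtain
\begin{equation}\label{eq:dS}
dS=I\,d\theta-\cH\,dr\quad\text{on }\mathcal R.
\end{equation}

\emph{Step 2: an arc of solutions.}
For $b\in\R$ let $\vt^b$ solve $(\vt^b)'=\Theta(r,\vt^b,V_\eps+\mu_\eps)$ with $\vt^b(r_0)=b$. The relation $\theta(r,a)=\vt^{B(r,a)}(r)$ defines a smooth function $B$ on $\mathcal R$. We have $B(r_0,a)=0$. By comparison and \eqref{eq:large}, $B(r,a_*)\ge0$. Also by comparison, $B(r,0)$ is equal to a constant $b_0<0$ for $r\ge T$.

By Sard's theorem, we can choose $b\in(\max\{b_0,-\eps\},0)$ which is a regular value of $B$ and of its restrictions to the sides $a=0$ and $r=2\rho$. Then $\{B=b\}$ is a compact one-dimensional manifold. It meets $\partial\mathcal R$ only at its endpoints, which lie on these two sides. The number of endpoints on $a=0$ is odd, because $B(r_0,0)>b>B(2\rho,0)$. So some component is an arc from a point $(r_*,0)$, with $r_*<T$, to the side $r=2\rho$.

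Write $\vt_\eps:=\vt^b$. Along the arc we have $\theta=\vt_\eps(r)$, so $(r,I)$ determines $z$. By uniqueness for the regularized system, it also determines $a$. Therefore $(r,a)\mapsto(r,I)$ maps the arc onto a simple rectifiable curve $\Lambda$. This curve starts at $(r_*,0)$, otherwise lies in $\{I>0\}$, and ends on $r=2\rho$. By \eqref{eq:dS}, along $\Lambda$
$$dS=\Psi(r,I)\,dr,\quad\text{where }\Psi(r,I):=I\vt_\eps'(r)-\cH(r,\vt_\eps(r),I).$$

\emph{Step 3: the action.}
For $t\in[T,2\rho]$ let $(t,I_*(t))$ be the lowest point of $\Lambda$ above $t$, and let $a(t)$ be the corresponding initial value. Follow $\Lambda$ from $(r_*,0)$ to this point, go vertically down to $(t,0)$, and return horizontally to $(r_*,0)$. This is a Jordan curve. Its interior $D_t$ lies in $(r_0,2\rho)\times(0,\infty)$ and is adjacent to the horizontal side from above, so the orientation is clockwise. Since $\Psi(r,0)=0$ and $S(r_*,0)=0$, Green's formula gives
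\begin{equation}\label{eq:green}
S(t,a(t))=\iint_{D_t}\Psi_I\,dI\,dr,\qquad\Psi_I=\Theta(r,\vt_\eps,V_\eps+\mu_\eps)-\Theta(r,\vt_\eps,q).
\end{equation}
By \eqref{eq:twist} and \eqref{eq:large}, $\Psi_I\le K\mu$ everywhere, and $\Psi_I\le0$ if $r\ge T$ or $I\ge rM^2/2$. Hence the integral of $(\Psi_I)_+$ is at most $K\mu M^2T^2/4\le P$.

The domain $D_t$ contains the set $\{T<r<t,\ 0<I<I_*(r)\}$, whose vertical segments start on the horizontal side and do not meet the Jordan curve. Let $H^0$ denote the function $H$ for $F=0$. For $r\ge T$ we have $\Psi=-r(H-H^0)\le-rF_\eps(s)$. Thus \eqref{eq:green} yields
\begin{equation}\label{eq:flux}
S(t,a(t))+\int_T^tF_\eps\big(s(r,a(r))\big)\,r\,dr\le P\quad\text{for }T\le t\le2\rho.
\end{equation}
Since $W_\eps\to W\ge0$ locally uniformly, $S\ge-1$ on $\mathcal R$ for small $\eps$. Taking $t=2\rho$ in \eqref{eq:flux}, we find $t_\eps\in[\rho,2\rho]$ such that, with $a_\eps:=a(t_\eps)$,
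\begin{equation}\label{eq:end}
F_\eps\big(s(t_\eps,a_\eps)\big)\le(P+1)/\rho^2.
\end{equation}
By \eqref{eq:flux} with $t=t_\eps$, we also have $S(t_\eps,a_\eps)\le P$.

\emph{Step 4: the limit $\eps\to0$.}
Along a sequence, $t_\eps\to t$ and $z(\cdot,a_\eps)\to z$ uniformly, by the Arzel\`a--Ascoli theorem. The coefficients converge boundedly a.e.\ to the coefficient $q$ given by \eqref{eq:law} for $V$, $F$ and $z$. So $z$ solves the nonlinear system, starts at $r_0$, and satisfies the bound on the action. By Gronwall's inequality, $\vt_\eps\to\vt$, and $\theta(\cdot,a_\eps)$ converges to the solution $\theta$ of \eqref{eq:angle} with $\theta(r_0)=0$. Hence $\theta(t)=\vt(t)=\theta_+(t)+n\pi$.

If $z\equiv0$, then $q=V$ and $\theta\le\theta_0<\theta_+$, a contradiction. Finally, $F$ is increasing and positive on $(0,\infty)$. So \eqref{eq:end} and \eqref{eq:sz} give $|z(t)|\le\delta$, provided $\rho$ is large in terms of $P$ and $\delta$.
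\end{proof}

\section{TM modes of prescribed index}\label{sec:modes}

\begin{altproof}{Theorem \ref{th:main}}
(a) Let $\ell=\infty$ first. For $q=V+\mu$ with $\mu\ge2k^2$, the angle $\wt\theta$ of $(\sqrt\mu\,\gamma_\mu,h_\mu)$ differs from $\theta_\mu$ by less than $\pi/2$, and
$$\wt\theta'=\frac q{\sqrt\mu}\cos^2\wt\theta+\sqrt\mu\Big(1-\frac{k^2}q\Big)\sin^2\wt\theta-\frac{\sin\wt\theta\cos\wt\theta}r\ge\frac{\sqrt\mu-1}2\quad\text{for }r\ge1.$$
As $\theta_+'$ is bounded on $[1,\infty)$, we can fix $\mu$ so large that $\theta_\mu-\theta_+\ge r-C$ there. Hence
\begin{equation}\label{eq:T0}
\theta_\mu(T_0)>\theta_+(T_0)+n\pi
\end{equation}
for some $T_0\le C(n+1)$. If $\ell<\infty$ and $n<N(\ell)$, then Lemma \ref{lem:index} and continuity in $\mu$ give \eqref{eq:T0} for some $T_0$ and some $\mu\in(0,\ell)$.

Proposition \ref{prop:select} with $\delta=\delta_1$ now provides solutions $z_\nu$ on $[r_\nu,t_\nu]$, where $r_\nu\to0$ and $t_\nu\to\infty$. Let $q_\nu$ and $\theta_\nu$ be their coefficients and angles. Extend $z_\nu$ to $[0,r_\nu]$ as a constant. Extend it beyond $t_\nu$ as a multiple of $z_+$, with $q_\nu=V$. By Lemma \ref{lem:bound}, $z_\nu$ is uniformly bounded on $[0,t_\nu]$, and $q_\nu\le V+\delta_0$ on $[R,\infty)$ with $R$ independent of $\nu$. Since $\theta_\nu=\theta_++n\pi$ beyond $t_\nu$, Lemma \ref{lem:lin} gives
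\begin{equation}\label{eq:unif}
|z_\nu(r)|\le Ce^{-\kappa r},\qquad|\theta_\nu-\theta_+-n\pi|\le\arcsin\Big(C\esssup_{[R,\infty)}(q_\nu-V)\Big)\le\frac\pi6\quad\text{on }[R,\infty).
\end{equation}
By \eqref{eq:volt}, the $z_\nu$ are uniformly Lipschitz. So a subsequence converges uniformly on $[0,\infty)$ to an exponentially decaying regular solution $z$ of the nonlinear system.

Suppose that $z\equiv0$. Then $q_\nu\to V$ uniformly. Continuous dependence in \eqref{eq:volt} gives $\theta_\nu(R)\to\theta_0(R)$, while \eqref{eq:unif} gives $\theta_\nu(R)\to\theta_+(R)+n\pi$. This contradicts \eqref{eq:norm}.

Hence $z$ defines a guided TM mode $u_n$. Its angle satisfies $|\theta-\theta_+-n\pi|\le\pi/6$ on $[R,\infty)$, so its index is $n$ by Lemma \ref{lem:index}. Lemma \ref{lem:red} and Fatou's lemma give
\begin{equation}\label{eq:upper}
0<J(u_n)\le2\pi C_\mu T_0^2.
\end{equation}

(b) We may assume $\bar\ell<\infty$. Suppose that a mode has index $n\ge N(\bar\ell)$. By comparison and Lemma \ref{lem:index}, $\theta\le\theta_{\bar\ell}\le\theta_++n\pi$ and $\theta-\theta_+\to n\pi$. Thus $d:=\theta_{\bar\ell}-\theta_+-n\pi\to0$. But \eqref{eq:twist} gives $d'\ge c-C|d|$ for $r\ge1$, which is absurd.

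(c) Consider the guided modes with $J(u)\le2\pi P$. Lemma \ref{lem:bound} bounds their coefficients $q$ uniformly, and hence bounds $\theta(R)$, by \eqref{eq:origin} and \eqref{eq:angle}. By \eqref{eq:cone}, a mode of index $n$ among them has $|\theta(R)-\theta_+(R)-n\pi|\le\pi/6$. So their indices are bounded, which shows that $J(u_n)\to\infty$. If $\ell=\infty$, the upper bound follows from \eqref{eq:upper} and $T_0\le C(n+1)$.
\end{altproof}

The remaining proofs use a Lyapunov-type inequality. Between consecutive nodes $r_i<r_{i+1}$ the function $\gamma$ has a zero. Hence $\max|\gamma|\le C\int_{r_i}^{r_{i+1}}|h|\,dr$ on this interval, and \eqref{eq:volt} with $r_0=r_i$ gives
\begin{equation}\label{eq:lyap}
1\le C\int_{r_i}^{r_{i+1}}\frac1r\int_{r_i}^rq\,t\,dt\,dr.
\end{equation}

\begin{altproof}{Theorem \ref{th:nodes}}
For a guided mode, and also for $z_+$, we have $q<k^2$ for large $r$. By \eqref{eq:nehari}, $rh\gamma$ then increases to $0$, so $h\gamma<0$. Consequently, for large $r$,
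$$\theta\in\big(j\pi+\tfrac\pi2,(j+1)\pi\big),\qquad\theta_+\in\big(n_0\pi+\tfrac\pi2,(n_0+1)\pi\big)$$
for some integers $j,n_0\ge0$. Since $\theta$ crosses multiples of $\pi$ only upwards, $j$ is the number of nodes. Lemma \ref{lem:index} gives $j=n_0+n$. If $\esssup V<k^2$, then \eqref{eq:nehari} gives $h_0\gamma_0>0$ and $h_+\gamma_+<0$ on $(0,\infty)$. By \eqref{eq:norm},
\begin{equation}\label{eq:quadrant}
0<\theta_0<\pi/2<\theta_+<\pi,
\end{equation}
so $n_0=0$.

Now assume \eqref{eq:AR}, which implies $\ell=\infty$. As $J(u_n)>0$, it suffices to prove that every guided mode has at most $C(1+\sqrt{J(u)})$ nodes. Let $m:=p/(p-2)$. By \eqref{eq:AR}, $W(s)\ge c\chi(s)s^2$, and hence
\begin{equation}\label{eq:qW}
q^m\le CW(s)\quad\text{whenever }\chi(s)\ge\eta/2.
\end{equation}
Choose $R_1\ge1$ such that \eqref{eq:clad} holds for $r\ge R_1$, and put $R:=R_1+\sqrt{J(u)}$.

Between consecutive nodes beyond $R$, the angle crosses the interval $(\pi/2-c,\pi/2)$ modulo $\pi$. Let $c$ be small and fixed. While $\theta$ is in this interval, \eqref{eq:angle} gives $\theta'\le0$ if $\chi(s)\le\eta/2$. Otherwise $\theta'\le q+1\le CW(s)$ by \eqref{eq:qW}. So each such pair of nodes contributes at least $cR$ to $J(u)$, and there are at most $C\sqrt{J(u)}$ pairs.

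For consecutive nodes $r_i<r_{i+1}\le R$ put
$$b:=1-\frac1m,\quad\beta:=\frac{2b}{1+b},\quad A_i:=\int_{r_i}^{r_{i+1}}q^mr\,dr,\quad\Delta_i:=r_{i+1}^\beta-r_i^\beta.$$
On $(r_i,r_{i+1})$ we have $r^2-r_i^2\le Cr^{2-\beta}\Delta_i$, and $(2-\beta)b=\beta$. So \eqref{eq:lyap} and H\"older's inequality give $1\le CA_i^{1/m}\Delta_i^{1+b}$. The two exponents add up to $2$, and $\sum A_i\le C(R^2+J(u))\le CR^2$ by \eqref{eq:qW}. Taking square roots and summing, we see that the number of these pairs is at most
$$C\Big(\sum A_i\Big)^{1/(2m)}\Big(\sum\Delta_i\Big)^{(1+b)/2}\le CR^{1/m}R^b=CR.\qedhere$$
\end{altproof}

\begin{altproof}{Theorem \ref{th:sharp}}
Let $z$ correspond to a guided mode. Put $G(s):=\frac12Vs^2+F(s)$ and
$$\Pi:=(1-k^2/q)h^2=h^2-q\alpha^2.$$
Since $V$ is constant, $H=H(V,z(r))$ satisfies
\begin{equation}\label{eq:ids}
H=\tfrac12h^2-q\alpha^2+G(s),\qquad H'=-\Pi/r,\qquad(rh\gamma)'=r(q\gamma^2-\Pi).
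\end{equation}

(a) Suppose first that $h$ has a constant sign for large $r$, say $h>0$. Then $\gamma$ decreases to $0$, so $\gamma\ge0$ and $rh$ is nondecreasing. This contradicts $h\in L^2(r\,dr)$.

Hence there are arbitrarily large nodes $R$. We have $\liminf_{r\to\infty}r^2|z|^2=0$. So integrating $(rh\gamma)'$ and $(r^2H-rh\gamma)'=r(2H-q\gamma^2)$ over $(R,\infty)$ gives
$$\int_R^\infty q\gamma^2r\,dr=\int_R^\infty\Pi\,r\,dr,\qquad\int_R^\infty(2H-q\gamma^2)\,r\,dr=-R^2G(|\gamma(R)|)<0.$$
Let $A:=(V-k^2)\alpha^2+2F(s)>0$. Then $2H=(h+k\alpha)^2+V\gamma^2+A$. For large $r$, the assumption on $F$ gives $\Pi=k^{-2}q(q-k^2)\alpha^2\le CA$. Therefore
$$\int_R^\infty Ar\,dr\le\int_R^\infty\chi(s)\gamma^2r\,dr\le C\sup_{r\ge R}\chi(s(r))\int_R^\infty Ar\,dr,$$
which is impossible for large $R$.

(b) The constants below do not depend on the mode. For $r\le1/e$ let $\tau:=\ln(1/r)\ge1$ and $Q:=2\tau r^2H-rh\gamma$. By \eqref{eq:ids},
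$$Q'/r=(4\tau-2)G(s)-sG'(s)-2(\tau-1)q\alpha^2\le4\tau G(s)-sG'(s).$$
There is $s_0$ such that $G(s)\le2s^{-6}e^{s^2}$ and $sG'(s)\ge(2s^2-7)G(s)$ for $s\ge s_0$. So the right-hand side is at most $C\tau e^\tau$ if $s^2\le\max\{\tau,s_0^2\}$. Otherwise it is at most $2\tau^{-3}(4\tau+7-2s^2)_+e^{s^2}$. In both cases it is at most $C\tau^{-3}e^{2\tau}$. Thus $Q'\le C/(r\tau^3)$. Since $Q(0+)=0$,
\begin{equation}\label{eq:Q}
Q\le C\tau^{-2}\quad\text{for }0<r\le1/e.
\end{equation}
Moreover,
$$H\ge\tfrac14h^2-k^2s^2+F(s)\ge\tfrac14h^2+\tfrac12F(s)-C.$$
So \eqref{eq:Q} yields $|z(1/e)|\le C$, and $-rh\gamma\le C\tau^{-2}$ on $(0,1/e]$.

We first count the nodes in $(0,1/e]$. If there are any, they all lie beyond the first zero $r_*$ of $\gamma$. Where $q\ge k^2$ we have $\gamma\gamma'\le C/(r\tau^2)$. Where $q<k^2$ we have $|z|\le C$, so $\gamma\gamma'\le C$. Integration gives $|\gamma|\le C$ on $[r_*,1/e]$, and then \eqref{eq:Q} gives $|rh|\le C$ there. By \eqref{eq:law}, either $q\le|kh|$, or $|\alpha|\le1$ and $q\le C$. Hence $q\le C/r$ on $[r_*,1/e]$. By \eqref{eq:lyap} the nodes there are uniformly separated, so their number is bounded.

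For the other nodes we use the following consequence of \eqref{eq:ids}:
$$\Big(rH-\frac12h\gamma\Big)'=-W(s)+\frac{h\gamma}{2r}.$$
For our $F$ we have $s^4+sf(s)\le CW(s)$, and $|kh\gamma|\le qs^2=Vs^2+sf(s)$. Hence there is $R$ such that $|h\gamma|/(2r)\le W(s)/2+C/r^2$ for $r\ge R$. By Lemma \ref{lem:elastic}, $|z|\le C$ on $[1/e,R]$, and $rH-\frac12h\gamma\to0$ by Lemma \ref{lem:red}. It follows that
\begin{equation}\label{eq:tail}
\int_R^\infty W(s)\,dr\le C.
\end{equation}
Together with Lemma \ref{lem:elastic}, this bounds $z$ and $q$ on $[1/e,\infty)$. So the nodes there are uniformly separated, by \eqref{eq:lyap}.

By \eqref{eq:nehari}, between any two nodes there is a point where $q>k^2$, and hence $|z|\ge c$. If this point lies beyond $R$, then Lemma \ref{lem:elastic} gives $W(s)\ge c$ on the unit interval that follows it. Since the nodes are uniformly separated, \eqref{eq:tail} bounds their number.
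\end{altproof}

\begin{Rem}\rm
Let $V<k^2$ be constant. If $V+\mu\le k^2$, then \eqref{eq:nehari} gives $\theta_\mu<\pi/2$, so $N(\mu)=0$ by \eqref{eq:quadrant}. If $V+\mu>k^2$, then $h_\mu$ is an oscillating Bessel function, so $N(\mu)=\infty$. Now suppose that (F0)--(F3) hold, that $\ell=\bar\ell$, and that $sf(s)=O(F(s))$ near $0$. The three theorems show that a homogeneous medium with $V>0$ has a guided TM mode if and only if
$$V<k^2<V+\ell.$$
In that case it has one with exactly $n$ nodes for every $n\ge0$.
\end{Rem}

\begin{Rem}\rm
All four electromagnetic fields of $u_n$ are bounded and decay exponentially, so the energy per unit length is finite. The modes also have the decomposition stated in \cite[Theorem 1.1]{MS}. Let $w_n$ be the orthogonal projection of $u_n$ onto $\ker L$, and let $v_n:=u_n-w_n$. Since $0\ne Lu_n\in L^2$, we have $0\ne v_n\in H^1(\R^2)^6$. Hence $w_n\in L^p(\R^2)^6$ for all $p\in[2,\infty)$.

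We do not know whether (F3) can be dropped for a general $V$, or whether the mode of index $n$ is unique up to a translation in $x_3$ in a homogeneous Kerr medium.
\end{Rem}

\end{document}
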